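\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bb}{\bm\beta}
\newcommand{\bX}{\mathbf X}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newcommand{\dkl}{\mathrm D_{\mathrm{KL}}}
\newcommand{\ELBO}{\mathrm{ELBO}}
\newcommand{\NMF}{\mathrm{NMF}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Err}{\mathrm{Err}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
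\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Sharp Rates for Mean Field Empirical Bayes Estimation\\ in High-dimensional Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the naive mean field empirical Bayes method recovers the prior in a linear model with $p$ bounded i.i.d.\ coefficients and a well-conditioned design. Let $A$ be the off-diagonal part of the Gram matrix. In squared Hellinger distance after Gaussian smoothing, the risk is at most a constant times
\[
\frac{\log p}{p\log\log p}+\frac1p\sum_{i=1}^p\Big(\sum_{j=1}^pA_{ij}^2\Big)^2,
\]
and in the worst case neither term can be reduced. The previous bound, due to Mukherjee, Sen and Sen, was $p^{-1/6}+(\Tr(A^2)/p)^{1/3}$. For the exact nonparametric maximum likelihood estimator we improve their rate $p^{-1/6}$ to $p^{-1}(\log p/\log\log p)^2$. We also show that the separation hypothesis in their theory of posterior inference holds automatically, and we bound the regret against the full oracle posterior mean. No high temperature or log-concavity condition is needed for these upper bounds.
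\end{abstract}

\noindent\textbf{MSC:} Primary 62C12, 62G20; secondary 62J05.\\
\textbf{Keywords:} Evidence lower bound, minimax rate, nonparametric maximum likelihood, regret.

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
\by=\bX\bb+\bm\varepsilon,\qquad \beta_1,\dots,\beta_p\stackrel{iid}{\sim}\mu^*,\qquad \bm\varepsilon\sim N(\mathbf 0,\sigma^2I_n),
\end{equation}
with $\bb$ and $\bm\varepsilon$ independent. The design $\bX\in\R^{n\times p}$ and the variance $\sigma^2$ are known, while the prior $\mu^*$ is an unknown distribution on $[-1,1]$. Empirical Bayes (EB) inference starts by estimating $\mu^*$. The nonparametric maximum likelihood estimator (NPMLE) $\hat\mu_\ML$ maximizes
\[
m_\mu(\by):=\int(2\pi\sigma^2)^{-n/2}\exp\Big(-\frac{\|\by-\bX\bb\|^2}{2\sigma^2}\Big)\,d\mu^{\otimes p}(\bb).
\]
To avoid this $p$-dimensional integral, \citet{CS12} and \citet{KWCS24} use a naive mean field (NMF) lower bound on its logarithm,
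\[
\NMF(\mu):=\sup_{\nu=\prod_i\nu_i}\ELBO(\nu;\mu)\le\log m_\mu(\by),
\]
where the evidence lower bound is
\[
\ELBO(\nu;\mu):=-\frac n2\log(2\pi\sigma^2)-\frac{\E_\nu\|\by-\bX\bb\|^2}{2\sigma^2}-\dkl(\nu\|\mu^{\otimes p}).
\]
A maximizer of $\NMF(\cdot)$ is denoted by $\hat\mu_\MF$.

\citet{MSS23} obtained rates for both estimators when $Q:=\sigma^{-2}\bX^\top\bX$ is well-conditioned. Write $Q=D+A$, where $D=\mathrm{diag}(d_1,\dots,d_p)$ is the diagonal part, and let $h(\mu)$ be the Hellinger distance between $\mu$ and $\mu^*$ after Gaussian smoothing; see \eqref{eq:loss}. They proved that, with high probability,
\begin{equation}\label{eq:old}
h^2(\hat\mu_\ML)\lesssim p^{-1/6},\qquad h^2(\hat\mu_\MF)\lesssim p^{-1/6}+\big(\Tr(A^2)/p\big)^{1/3},
\end{equation}
and they asked for the optimal rates.

This paper answers the question for $\hat\mu_\MF$ up to constants, and for $\hat\mu_\ML$ up to a factor smaller than $\log p$. Set
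\[
L_p:=\frac{\log p}{\log\log p},\qquad \rho_i:=\sum_{j=1}^pA_{ij}^2,\qquad R=R(A):=\sum_{i=1}^p\rho_i^2 .
\]
Thus $\rho_i$ measures the total correlation of feature $i$ with the others, and $\Tr(A^2)=\sum_i\rho_i$. Under the assumptions of \citet{MSS23} we prove the following.
\begin{itemize}
\item[(i)] \emph{The rate of the mean field estimator.} We have $\E h^2(\hat\mu_\MF)\lesssim(L_p+R)/p$ (Theorem~\ref{thm:mf}). Over designs with a given bound on $R$, this is the exact order of the worst-case risk (Theorem~\ref{thm:lower}).
\item[(ii)] \emph{A nearly minimax rate for the NPMLE.} For every well-conditioned design, $h^2(\hat\mu_\ML)\lesssim L_p^2/p$ with exponential tails (Theorem~\ref{thm:ml}).
\item[(iii)] \emph{Posterior inference without a separation hypothesis.} At the true prior, the mean field objective has a well-separated optimizer whenever $\Tr(A^2)=o(p)$. The fitted posterior mean has regret $O(L_p(L_p+R)/p)$ (Theorem~\ref{thm:post}).
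\end{itemize}
For example, with an i.i.d.\ Gaussian design and $p=o(n)$, the bound $p^{-1/6}+(p/n)^{1/3}$ from \eqref{eq:old} becomes $L_p/p+(p/n)^2$, and the term $(p/n)^2$ is attained.

\subsection{Prior art}

\noindent\textbf{Sequence models:} For $\bX=I_p$, nearly parametric rates for the NPMLE go back to \citet{GV01} and \citet{JZ09}. \citet{CW26} show that, for compactly supported priors, the minimax squared Hellinger risk has order $L_p/p$ and the minimax regret has order $L_p^2/p$. The regret lower bound is due to \citet{PW21}. \citet{HM26} establish minimax optimality of the NPMLE for i.i.d.\ Gaussian location mixtures. We claim no novelty for independent observations.

\medskip\noindent\textbf{Empirical Bayes in regression:} \citet{FGSW23} prove consistency of the NPMLE for a class of designs that allows $n<p$, and \citet{FSWW26} reach sublinear sample sizes by the method of moments. \citet{HZ26} apply a composite marginal likelihood to the least squares estimator. They obtain the squared Hellinger rate $(\log p)^C/p$, also for unbounded priors. Their estimator is neither $\hat\mu_\ML$ nor $\hat\mu_\MF$, and their regret is measured against a coordinatewise oracle. The closest precedent for (i) is \citet{LD26}. For parametric priors and random designs, they find that variational EB is efficient when $p=o(n^{2/3})$ and converges more slowly in higher dimensions. We treat nonparametric classes and arbitrary well-conditioned designs. Their threshold reappears in Example~\ref{ex:gauss}.

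\medskip\noindent\textbf{Accuracy of naive mean field:} The bounds in \citet{MS22} and \citet{MSS23} rest on nonlinear large deviations; see \citet{Aug20}. Finer results are known under log-concavity \citep{LMY22} or at high temperature \citep{LDM25}, where the mean field objective is concave. \citet{Qiu23} shows that the approximation can fail when $p\asymp n$. In our setting the objective need not be concave. We use instead the fact that $\by$ is drawn from the model.

\medskip\noindent\textbf{Outline:} Sections~\ref{sec:ml}, \ref{sec:mf} and~\ref{sec:post} state the results on the NPMLE, the mean field estimator and posterior inference. Section~\ref{sec:disc} lists what remains open. Sections~\ref{sec:pf1} and~\ref{sec:pf2} contain the proofs, apart from five lemmas proved in Appendix~\ref{app}.

\medskip\noindent\textbf{Notation:} We take $p\ge16$. Unless a subscript says otherwise, $\P$ and $\E$ refer to \eqref{eq:model}. The Euclidean and operator norms are both written $\|\cdot\|$. The constants $c,C>0$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $C_1,C_2$ in Assumption~\ref{as:design}. Any further dependence is shown by a subscript. We write $\varphi_d$ and $f_{\mu,d}$ for the densities of $N(0,1/d)$ and $\mu\star N(0,1/d)$, and $d_{\mathcal H}^2(f,g)=1-\int\sqrt{fg}$. The set of all probability measures on $[-1,1]$ is $\mathcal P_0$.

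\section{Nonparametric maximum likelihood}\label{sec:ml}

The following two assumptions, taken from \citet{MSS23}, are in force throughout.

\begin{assumption}\label{as:design}
$C_1I\preceq Q\preceq C_2I$ for constants $0<C_1\le1\le C_2<\infty$.
\end{assumption}

\begin{assumption}\label{as:prior}
The parameter space $\mathcal P$ is a closed subset of $\mathcal P_0$ that contains $\mu^*$.
\end{assumption}

We also use their loss,
\begin{equation}\label{eq:loss}
h(\mu,\mu'):=d_{\mathcal H}(f_{\mu,C_1},f_{\mu',C_1}),\qquad h(\mu):=h(\mu,\mu^*).
\end{equation}
Let $\varepsilon_p\ge0$ be a possibly random tolerance. From now on, $\hat\mu_\ML$ and $\hat\mu_\MF$ are any estimators in $\mathcal P$ that come within $\varepsilon_p$ of the supremum over $\mathcal P$ of $\log m_\mu(\by)$ and of $\NMF(\mu)$, respectively.

\begin{theorem}\label{thm:ml}
For every $r\ge0$,
\begin{equation}\label{eq:mlsup}
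\P\Big(\sup_{\mu\in\mathcal P_0}\Big\{\log\frac{m_\mu(\by)}{m_{\mu^*}(\by)}+\frac p4h^2(\mu)\Big\}>CL_p^2+2r\Big)\le e^{-r}.
\end{equation}
In particular, $h^2(\hat\mu_\ML)\le C(L_p^2+\varepsilon_p+r)/p$ with probability at least $1-e^{-r}$.
\end{theorem}

When $Q=C_1I$, the problem is that of estimating $f_{\mu^*,C_1}$ from $p$ i.i.d.\ observations. So no estimator has worst-case risk of smaller order than $L_p/p$ over $\mathcal P_0$ \citep[Section 2.2]{CW26}. Theorem~\ref{thm:ml} is within a factor $L_p$ of this bound.

\section{Variational approximation: naive mean field}\label{sec:mf}

Part (b) of the next theorem is the main result of the paper.

\begin{theorem}\label{thm:mf}
\begin{itemize}
\item[(a)] For every $r\ge0$, with probability at least $1-Ce^{-r}$,
\[
\log m_{\mu^*}(\by)-\NMF(\mu^*)\le C(\Tr(A^2)+r)\quad\text{and}\quad
h^2(\hat\mu_\MF)\le C\,\frac{L_p^2+\Tr(A^2)+\varepsilon_p+r}{p}.
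\]
\item[(b)] We have
\[
\E h^2(\hat\mu_\MF)\le C\,\frac{L_p+R(A)+\E\varepsilon_p}{p}.
\]
\end{itemize}
\end{theorem}

With $r=p^{2/3}$ and $\varepsilon_p\le p^{5/6}$, Theorem~\ref{thm:ml} and part (a) imply \eqref{eq:old} with the tail probabilities of \citet{MSS23}. To compare the two parts, note that $\rho_i\le C_2^2$, so that
\begin{equation}\label{eq:range}
\Big(\frac{\Tr(A^2)}p\Big)^2\le\frac Rp\le C_2^2\,\frac{\Tr(A^2)}p .
\end{equation}
The left side gives the order of $R/p$ when the $\rho_i$ are comparable to each other.

\begin{remark}[On the proof of Theorem~\ref{thm:mf}]
Part (a) bounds the gap between the log-likelihood and its approximation. This loses information, because a gap that is nearly constant in $\mu$ does not move the maximizer. For part (b) we compare $\NMF(\mu)$ with $\NMF(\mu^*)$ directly. The comparison uses unobservable variables $x_i$ that have exactly the densities $f_{\mu^*,d_i}$ and lie within order $\sqrt{\rho_i}$ of their posterior means. When we expand about these means, the first order term has conditional expectation zero. What remains is a bias of order $\rho_i$ in coordinate $i$, which contributes $\rho_i^2$.
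\end{remark}

\subsection{Lower bounds}

The risk attains both ends of \eqref{eq:range}. For $a>0$ and $1\le\ell<p$, define a \emph{star design} as follows. Take $D=I$, and form $\lfloor p/(\ell+1)\rfloor$ disjoint blocks of coordinates, each with one hub and $\ell$ leaves. Put $A_{ij}=-a/\sqrt\ell$ when one of $i,j$ is a hub and the other is one of its leaves, and $A_{ij}=0$ otherwise. Then $\|A\|=a$, and each block contributes $2a^2$ to $\Tr(A^2)$ and $a^4(1+1/\ell)$ to $R$.

\begin{theorem}\label{thm:lower}
Let $\mathcal P=\mathcal P_0$ and $\varepsilon_p=0$, and let $\mu^*$ put masses $3/4$ and $1/4$ at $1$ and $-1$.
\begin{itemize}
\item[(a)] There is $c>0$ such that, if $\|A\|\sqrt{pR}\le c\,\Tr(A^2)$, then $\E h^2(\hat\mu_\MF)\ge c\,(\Tr(A^2)/p)^2$.
\item[(b)] Let $(C_1,C_2)=(1/2,3/2)$. There are absolute constants $a\in(0,1/2]$ and $\ell_0$ such that every star design with this $a$ and $\ell_0\le\ell<p$ satisfies
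\[
\E h^2(\hat\mu_\MF)\gtrsim 1/\ell\asymp R/p\asymp\Tr(A^2)/p .
\]
\end{itemize}
\end{theorem}

Keep $\mathcal P=\mathcal P_0$, $\varepsilon_p=0$ and $(C_1,C_2)=(1/2,3/2)$. For large $p$ and all $0\le\bar R\le p$, it follows that
\begin{equation}\label{eq:exact}
\sup_{\bX:\,R(A)\le\bar R}\ \sup_{\mu^*\in\mathcal P_0}\E h^2(\hat\mu_\MF)\asymp\frac{L_p+\bar R}p,
\end{equation}
where $\bX$ ranges over designs satisfying Assumption~\ref{as:design}. The upper bound is Theorem~\ref{thm:mf}(b). For the lower bound, take $Q=C_1I$ if $\bar R\le L_p$. Otherwise take the star design with $\ell=\max(\ell_0,\lceil p/\bar R\rceil)$.

\begin{example}[Gaussian design]\label{ex:gauss}
Let $\sigma=1$, let $\bX$ have i.i.d.\ $N(0,1/n)$ entries, and let $p\to\infty$ with $p/n\to0$. Then $\|Q-I\|\to0$ in probability. Given the $i$th column, $\rho_i$ is $d_i/n$ times a chi-squared variable with $p-1$ degrees of freedom. Hence $\rho_i=(1+o_\P(1))p/n$ uniformly in $i$. So, with probability tending to one over $\bX$, the exact maximizer over $\mathcal P_0$ satisfies
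\[
(p/n)^2\lesssim\sup_{\mu^*\in\mathcal P_0}\E\big[h^2(\hat\mu_\MF)\mid\bX\big]\lesssim L_p/p+(p/n)^2 .
\]
Its worst-case risk is therefore $O(L_p/p)$ exactly when $p^3=O(n^2L_p)$.
\end{example}

\section{Posterior inference}\label{sec:post}

Let $\widetilde\bu:=\E[\bb\mid\by]$ be the oracle posterior mean.

\begin{theorem}\label{thm:post}
\begin{itemize}
\item[(a)] With the supremum taken over product measures on $[-1,1]^p$,
\[
\E\sup_\nu\Big\{\ELBO(\nu;\mu^*)-\NMF(\mu^*)+c\,\|\E_\nu\bb-\widetilde\bu\|^2\Big\}\le C(L_p+R).
\]
\item[(b)] Suppose that the estimators $\hat\mu\in\mathcal P$ and $\hat\nu=\prod_i\hat\nu_i$ satisfy $\ELBO(\hat\nu;\hat\mu)\ge\sup_{\mu\in\mathcal P}\NMF(\mu)-\varepsilon_p$. Then $\hat\bb:=\E_{\hat\nu}\bb$ satisfies
\[
\frac1p\E\|\hat\bb-\bb\|^2-\frac1p\E\|\widetilde\bu-\bb\|^2\le C\,\frac{L_p(L_p+R+\E\varepsilon_p)}p .
\]
\end{itemize}
\end{theorem}

If $R+\E\varepsilon_p\lesssim L_p$, the bound in (b) is $O(L_p^2/p)$, the minimax regret of the sequence model.

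The inferential results of \citet{MSS23} assume a \emph{well-separated optimizer}. This asks for a random vector $\bu^*$ with the following property. For every $\eta>0$ there is $\eta'>0$ such that, with probability tending to one, the supremum of $\ELBO(\nu;\mu^*)$ over $\|\E_\nu\bb-\bu^*\|^2>p\eta$ is below $\NMF(\mu^*)-p\eta'$. They verify this when $\|A\|$ stays bounded away from $1$ from below, and for a class of symmetric log-concave priors. If $\Tr(A^2)=o(p)$, then $R=o(p)$ by \eqref{eq:range}. The supremum in Theorem~\ref{thm:post}(a) is nonnegative, so Markov's inequality gives the property with $\bu^*=\widetilde\bu$ and $\eta'=c\eta/2$.

\begin{corollary}
If $\mu^*$ is not a point mass and $\Tr(A^2)=o(p)$, then a well-separated optimizer exists. Hence this hypothesis can be deleted from Theorem 3 and Corollary 1 of \citet{MSS23}, which give the Wasserstein approximation of the posterior and the average coverage of credible intervals.
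\end{corollary}

This is consistent with the Curie--Weiss example in that paper, whose posterior has two modes at $\by=\mathbf 0$. Such a response is atypical under \eqref{eq:model}.

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item[(1)] \textbf{The remaining logarithm}: We do not know whether $L_p^2$ can be replaced by $L_p$ in Theorem~\ref{thm:ml}. The extra factor arises because the proof bounds the likelihood locally at noise variance $1/C_2$ but separates priors at variance $1/C_1$.
\item[(2)] \textbf{Individual designs}: The equivalence \eqref{eq:exact} is a worst-case statement. We do not claim that $R/p$ is a lower bound for every design, or that the term $L_pR/p$ in the regret is sharp.
\item[(3)] \textbf{Computation}: The upper bounds use only that the fitted objective is at least its value at $\mu^*$, less $\varepsilon_p$. We do not show that a particular algorithm reaches such a point.
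\item[(4)] \textbf{Extensions}: The cases of $n<p$, unbounded priors and a misspecified i.i.d.\ model are not covered.
\end{itemize}

\section{Proof of Theorem~\ref{thm:ml} and Theorem~\ref{thm:mf}}\label{sec:pf1}

\subsection{Reduction to sequence models}

Let $\bw:=\sigma^{-2}\bX^\top\by$. The least squares estimator $\bz:=Q^{-1}\bw$ is sufficient, and $\bz=\bb+\bm\xi$ with $\bm\xi\sim N(\mathbf0,Q^{-1})$. We also use
\begin{equation}\label{eq:x}
\bx:=D^{-1}(\bw-A\bb)=\bb+D^{-1}Q\bm\xi,\qquad \bar\bx:=\E[\bx\mid\by]=D^{-1}(\bw-A\widetilde\bu),\qquad\bm\tau:=\bx-\bar\bx .
\end{equation}
Since $(Q\bm\xi)_i$ has variance $d_i$, the density of $x_i$ is $f_i:=f_{\mu^*,d_i}$.

For $\bq\in\R^p$, let $\pi_{\mu,\bq}$ be the product measure whose $i$th factor is proportional to $\varphi_{d_i}(q_i-b)\,d\mu(b)$. Write its mean as $U^\mu(\bq)=(U_i^\mu(q_i))_{i\le p}$, and put $U:=U^{\mu^*}$ and $\bar\bu:=U(\bar\bx)$. The derivative of $\log(f_{\mu,d_i}/\varphi_{d_i})$ is $d_iU_i^\mu$. The higher derivatives are multiples of cumulants of laws on $[-1,1]$. In particular, $0\le(U_i^\mu)'\le d_i$, and the next two derivatives of $U_i^\mu$ are bounded. With $K_i:=\log(f_i/\varphi_{d_i})$, define
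\[
s_i:=\frac{f_{\mu,d_i}}{f_i}-1,\qquad g_i:=\log(1+s_i),\qquad \phi_i(x,t):=K_i(x+t)-K_i(x)-K_i'(x)t-\frac{d_it^2}2 .
\]
Then $g_i'=d_i(U_i^\mu-U_i)$, so $|g_i'|\le2C_2$. Let $\chi_i^2:=\int s_i^2f_i$ and $\chi^2(\mu):=\sum_i\chi_i^2$. Since $d_i\ge C_1$, data processing gives
\begin{equation}\label{eq:chi}
\chi^2(\mu)\ge2\sum_id_{\mathcal H}^2(f_{\mu,d_i},f_i)\ge2p\,h^2(\mu).
\end{equation}

Finally, let $\nu$ be a product measure with mean $\bu$. As $A$ has zero diagonal, $\E_\nu[\bb^\top A\bb]=\bu^\top A\bu$. Changing the reference measure from $\mu^{\otimes p}$ to $\pi_{\mu,\bq}$ therefore gives, for every $\bq\in\R^p$,
\begin{equation}\label{eq:gibbs}
\ELBO(\nu;\mu)=c_\by+(\bw-D\bq)^\top\bu-\frac12\bu^\top A\bu+\sum_i\log\frac{f_{\mu,d_i}}{\varphi_{d_i}}(q_i)-\dkl(\nu\|\pi_{\mu,\bq}),
\end{equation}
where $c_\by$ is the log-density of $N(\mathbf0,\sigma^2I_n)$ at $\by$.

\subsection{Auxiliary lemmas for Theorem~\ref{thm:ml} and Theorem~\ref{thm:mf}}

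Put $W(x):=\exp(C_1x^2/100)$. This weight is convex, and $\int W^{16}f_{\mu,d}\le C$ for $\mu\in\mathcal P_0$ and $d\in[C_1,C_2]$. The first lemma shows that the model has about $L_p$ effective parameters. It rests on the standard Hermite expansion of a Gaussian mixture; see \citet{WY20} and \citet{CW26}.

\begin{lemma}\label{lem:mom}
There is a constant $B$ for which
\[
a_j=a_j(\mu,\mu_0):=\frac{B^j}{\sqrt{j!}}\int b^j\,d(\mu-\mu_0)(b),\qquad\delta(\mu,\mu_0):=\sup_{j\ge1}|a_j|
\]
have the following properties for all $\mu,\mu_0\in\mathcal P_0$.
\begin{itemize}
\item[(i)] For $d\in[C_1,C_2]$ there are functions $\psi_j$, depending on $\mu_0$ and $d$ but not on $\mu$, such that
\[
\frac{f_{\mu,d}}{f_{\mu_0,d}}-1=\sum_{j\ge1}a_j\psi_j,\qquad\int\psi_jf_{\mu_0,d}=0,\qquad|\psi_j^{(l)}|\le C2^{-j}W\quad(0\le l\le3).
\]
\item[(ii)] We have $|a_j|\le C^jh(\mu,\mu_0)$ and $h(\mu,\mu_0)\lesssim\delta(\mu,\mu_0)\lesssim h(\mu,\mu_0)^{23/24}$. There is an integer $k\le CL_p$, not depending on $\mu,\mu_0$, such that $|a_j|\le1/p$ for all $j>k$.
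\end{itemize}
\end{lemma}

When $\mu_0=\mu^*$, we write $\delta=\delta(\mu,\mu^*)$ and $s_i=\sum_ja_j\psi_{ij}$. Note that $\delta\le C$. The second lemma collects two known concentration properties.

\begin{lemma}\label{lem:conc}
\begin{itemize}
\item[(i)] For square integrable $F_i$, $\Var\big(\sum_iF_i(x_i)\big)\le(C_2/C_1)\sum_i\Var F_i(x_i)$.
\item[(ii)] For locally Lipschitz $F$ and $q\ge2$, $\|F(\bx)-\E F(\bx)\|_{L^q}\le C\sqrt q\,\big\|\,\|\nabla F(\bx)\|\,\big\|_{L^q}$. In particular, $1$-Lipschitz functions of $\bx$ are sub-Gaussian about their means, with constant $C$.
\end{itemize}
\end{lemma}

The third lemma says that $\tau_i$ is small and nearly independent of $x_i$. Put $\alpha:=(1+R)/p$.

\begin{lemma}\label{lem:loo}
\begin{itemize}
\item[(i)] We have $\|\tau_i\|_{L^q}\le C_q\sqrt{\rho_i}$ for all $q\ge1$. Also $\widetilde u_i=\E[U_i(x_i)\mid\by]$ and $\|\bar u_i-\widetilde u_i\|_{L^2}\lesssim\rho_i$.
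\item[(ii)] If $|F_i|,|F_i'|\le W$ and $\E F_i(x_i)=0$ for all $i$, then
\[
\big|\E[F_i(x_i)\tau_i^2]\big|\lesssim\rho_i^{7/6},\qquad\E\Big(\sum_iF_i(x_i)\tau_i^2\Big)^2\lesssim p^2\alpha^{13/12}.
\]
\end{itemize}
\end{lemma}

The fourth is a Taylor bound that remains valid for large shifts. Put $W_i:=\max\{W(x_i),W(\bar x_i)\}$.

\begin{lemma}\label{lem:taylor}
For all $\eta>0$, $\mu\in\mathcal P_0$ and $t\in\R$,
\begin{align*}
g_i(\bar x_i+t)+\phi_i(\bar x_i,t)\le{}&s_i(x_i)-\tfrac12s_i(x_i)^2+s_i'(x_i)t+\phi_i(x_i,t)\\
&-s_i'(\bar x_i)\tau_i-\tfrac12s_i''(x_i)\tau_i^2+\eta t^2+C_\eta\big(\tau_i^4+\delta^{8/3}W_i^8\big).
\end{align*}
\end{lemma}

The shifts that we need are determined by the negative eigenvalues of $\widetilde A:=D^{-1/2}AD^{-1/2}$. Let $\widetilde A_-\succeq0$ be the negative part of $\widetilde A$, and set $S:=D^{-1/2}\widetilde A_-^{1/2}$. With $\gamma:=C_1/C_2$ we have $I+\widetilde A\succeq\gamma I$. Also $((\widetilde A_-)_{ii})^2\le(\widetilde A^2)_{ii}$. Hence
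\begin{equation}\label{eq:S}
\widetilde A_-\preceq(1-\gamma)I,\qquad\|S\|^2\le1/C_1,\qquad\omega_i:=(SS^\top)_{ii}\lesssim\sqrt{\rho_i}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\Phi(\bv):=\sum_i\{\phi_i(x_i,(S\bv)_i)-\E\phi_i(x_i,(S\bv)_i)\}$. For every $\eta>0$,
\[
\E\sup_{\bv\in\R^p}\{\Phi(\bv)-\eta\|\bv\|^2\}\le C_\eta(1+R).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ml}}

We bound the square root of the likelihood ratio, in the tradition of \citet{WS95}. The two comparisons with i.i.d.\ models, by removing noise and by adding noise, already appear in \citet{MSS23}.

Fix $\mu_0\in\mathcal P_0$ and let $\mathcal B:=\{\mu\in\mathcal P_0:\delta(\mu,\mu_0)\le p^{-1/2}\}$. Under the prior $\mu$, the vector $\bz$ is the sum of $\bm\theta\sim f_{\mu,C_2}^{\otimes p}$ and an independent $N(\mathbf0,Q^{-1}-C_2^{-1}I)$ vector. By sufficiency and Lemma~\ref{lem:mom}(i),
\[
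\frac{m_\mu(\by)}{m_{\mu_0}(\by)}=\E_{\mu_0}\Big[\prod_i\Big(1+\sum_ja_j\psi_j(\theta_i)\Big)\,\Big|\,\bz\Big]
=\sum_{l=0}^p\frac1{l!}\sum_{j_1,\dots,j_l}a_{j_1}\cdots a_{j_l}\,\E_{\mu_0}[V_{j_1\dots j_l}\mid\bz].
\]
Here $V_{j_1\dots j_l}$ is the sum of $\psi_{j_1}(\theta_{i_1})\cdots\psi_{j_l}(\theta_{i_l})$ over distinct $i_1,\dots,i_l$. Two of its summands are orthogonal unless they involve the same set of indices. Thus $\|V_{j_1\dots j_l}\|_{L^2}\le\sqrt{l!\,p^l}\,C^l2^{-j_1-\dots-j_l}$ under $\mu_0$. Consequently $V:=\sup_{\mu\in\mathcal B}m_\mu/m_{\mu_0}$ satisfies
\[
(\E_{\mu_0}V^2)^{1/2}\le\sum_{l\ge0}C^l/\sqrt{l!}\lesssim1 .
\]

Let $\Lambda:=m_{\mu^*}/m_{\mu_0}$. Adding independent $N(\mathbf0,C_1^{-1}I-Q^{-1})$ noise to $\bz$ makes its coordinates i.i.d., and it cannot decrease the Hellinger affinity. So $\E_{\mu_0}\Lambda^{1/2}\le e^{-ph^2(\mu_0)}$. H\"older's inequality gives
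\[
\E\sup_{\mu\in\mathcal B}\Big(\frac{m_\mu}{m_{\mu^*}}\Big)^{1/2}=\E_{\mu_0}(V\Lambda)^{1/2}\le(\E_{\mu_0}V^2)^{1/4}(\E_{\mu_0}\Lambda)^{1/4}(\E_{\mu_0}\Lambda^{1/2})^{1/2}\lesssim e^{-ph^2(\mu_0)/2}.
\]
Moreover, $ph^2(\mu)\le2ph^2(\mu_0)+C$ on $\mathcal B$, by Lemma~\ref{lem:mom}(ii).

Let $\mathcal N\subset\mathcal P_0$ be a maximal set whose pairwise $\delta$-distances exceed $p^{-1/2}$. The balls $\mathcal B$ around its points cover $\mathcal P_0$. Any two of its points differ by more than $p^{-1/2}$ in one of the coordinates $a_j(\cdot,\mu^*)$ with $j\le k$. For $l\ge1$, the number of points with $\sqrt p\,h(\mu_0)\le l$ is therefore at most $\prod_{j\le k}(2C^jl+1)\le e^{Ck^2}l^k$. It follows that
\[
\E\sup_{\mu\in\mathcal P_0}\Big(\frac{m_\mu}{m_{\mu^*}}\Big)^{1/2}e^{ph^2(\mu)/8}\lesssim\sum_{\mu_0\in\mathcal N}e^{-ph^2(\mu_0)/4}\le e^{Ck^2}\sum_{l\ge1}l^ke^{-(l-1)^2/4}\le e^{CL_p^2}.
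\]
Markov's inequality yields \eqref{eq:mlsup}. The bound on $\hat\mu_\ML$ follows because $\log m_{\hat\mu_\ML}\ge\log m_{\mu^*}-\varepsilon_p$. \qed

\subsection{Proof of Theorem~\ref{thm:mf}}

\textbf{(a)} Let $G:=\log m_{\mu^*}(\by)-\NMF(\mu^*)$, which is a function of $\bz$. Let $\bar\P:=\prod_if_i$, and let $\Lambda$ now be the density of the law of $\bz$ with respect to $\bar\P$. By sufficiency, $m_{\mu^*}(\by)e^{-c_\by}$ is the density of the law of $\bz$ with respect to $N(\mathbf0,Q^{-1})$. Apply \eqref{eq:gibbs} with $\bq=\bz$ and $\nu=\pi_{\mu^*,\bz}$, noting that $\bw-D\bz=A\bz$. This gives
\[
G\le\log\Lambda+\tfrac12(\bz-U(\bz))^\top A(\bz-U(\bz))-\tfrac12\log\det(I+\widetilde A).
\]
The eigenvalues $\lambda_j$ of $\widetilde A$ sum to zero and lie in $[\gamma-1,\gamma^{-1}-1]$. So the last term is $O(\Tr(A^2))$. Under $\bar\P$, the variable $\Lambda$ has mean one, and the $z_i-U_i(z_i)$ are independent, centered and uniformly sub-Gaussian. Markov's inequality and the Hanson--Wright inequality \citep{RV13} give
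\[
\bar\P\big(G>C(\Tr(A^2)+r')\big)\le3e^{-r'}\qquad(r'\ge0).
\]
To return to $\P$, take $\vartheta:=\gamma/2$. Data processing for the R\'enyi divergence between $N(\mathbf0,Q^{-1})$ and $N(\mathbf0,D^{-1})$ shows that
\[
\bar\E\Lambda^{1+\vartheta}\le\prod_j\frac{(1+\lambda_j)^{(1+\vartheta)/2}}{(1+(1+\vartheta)\lambda_j)^{1/2}}\le e^{C\Tr(A^2)} .
\]
Here we used that $1+(1+\vartheta)\lambda_j\ge\vartheta$ and that the logarithm of each factor has no linear term. By H\"older's inequality, $\P(E)\le e^{C\Tr(A^2)}\bar\P(E)^{\vartheta/(1+\vartheta)}$ for every event $E$ determined by $\bz$. Taking $r'$ to be a large multiple of $\Tr(A^2)+r$ proves the first claim. The second follows from \eqref{eq:mlsup} and
\begin{equation}\label{eq:crude}
\NMF(\mu)-\NMF(\mu^*)\le\log\frac{m_\mu(\by)}{m_{\mu^*}(\by)}+G .
\end{equation}

\medskip\noindent\textbf{(b)} Since $\NMF(\hat\mu_\MF)\ge\NMF(\mu^*)-\varepsilon_p$, this part is immediate from \eqref{eq:chi} and the following proposition.

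\begin{proposition}\label{prop:key}
There is a function $Y\ge0$ of $\by$, with $\E Y\lesssim L_p+R$, such that for all $\mu\in\mathcal P_0$ and all product measures $\nu$ on $[-1,1]^p$,
\[
\ELBO(\nu;\mu)-\NMF(\mu^*)\le Y-c\,\chi^2(\mu)-c\,\|\E_\nu\bb-U^\mu(\bar\bx)\|^2 .
\]
\end{proposition}

\begin{proof}
We may assume that $\ELBO(\nu;\mu)$ is finite. Steps (1)--(4) treat $h(\mu)\le h_0$, where the constant $h_0$ is chosen at the end of Step (4).

\medskip\noindent\emph{Step (1): a deterministic bound.} Put $\bu:=\E_\nu\bb$, $\be:=\bu-\widetilde\bu$ and $\bar\be:=\bar\bu-\widetilde\bu$. Let
\[
\bv:=\widetilde A_-^{1/2}D^{1/2}\be,\qquad\bt:=S\bv,\qquad\mathcal D:=\ELBO(\nu;\mu)-\NMF(\mu^*)+\dkl(\nu\|\pi_{\mu,\bar\bx+\bt}).
\]
Apply \eqref{eq:gibbs} to $(\nu,\mu)$ with $\bq=\bar\bx+\bt$, and to $(\pi_{\mu^*,\bar\bx},\mu^*)$ with $\bq=\bar\bx$. Since $\bw-D\bar\bx=A\widetilde\bu$ and $K_i'(\bar x_i)=d_i\bar u_i$, subtraction gives
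\[
\mathcal D\le\tfrac12\bar\be^\top A\bar\be-\tfrac12\be^\top A\be-\bt^\top D(\be-\bar\be)+\tfrac12\bt^\top D\bt+\sum_i\{g_i(\bar x_i+t_i)+\phi_i(\bar x_i,t_i)\}.
\]
By the definition of $\bv$ and by \eqref{eq:S},
\[
-\be^\top A\be\le\|\bv\|^2,\qquad\bt^\top D\be=\|\bv\|^2,\qquad\bt^\top D\bt\le(1-\gamma)\|\bv\|^2 .
\]
Also $\bt^\top D\bar\be\le\frac\gamma4\|\bv\|^2+C\|\bar\be\|^2$. Hence
\begin{equation}\label{eq:det}
\mathcal D\le C\|\bar\be\|^2-\frac\gamma4\|\bv\|^2+\sum_i\{g_i(\bar x_i+t_i)+\phi_i(\bar x_i,t_i)\}.
\end{equation}

We bound the right side simultaneously for all $\mu$ and all $\bv\in\R^p$. Expectations below are taken with $\mu$ and $\bv$ held fixed. Fix $\eta\in(0,1)$. We write $\Err$ for any quantity of the form $C_\eta(p\delta^{24/11}+Y')$, where $Y'\ge0$ is a function of $(\bb,\by)$, not of $\mu$ or $\bv$, with $\E Y'\le C_\eta(L_p+R)$. By Lemma~\ref{lem:loo}(i), $\|\bar\be\|^2$ and $\sum_i\tau_i^4$ are at most $\Err$. We claim also that
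\begin{equation}\label{eq:err}
\Big|\sum_i\{s_i(x_i)^2-\chi_i^2\}\Big|+\Big|\sum_i\{s_i'(x_i)^2-\E s_i'(x_i)^2\}\Big|+\delta^{8/3}\sum_iW_i^8\le\Err .
\end{equation}
The first term is at most $\delta^2Z$, where $Z:=\sum_{j,l}|\sum_i\{(\psi_{ij}\psi_{il})(x_i)-\E(\psi_{ij}\psi_{il})(x_i)\}|$. Lemma~\ref{lem:conc}(i) gives $\E Z^2\lesssim p$, and $\delta^2Z\le p\delta^4+Z^2/p$. The second term is bounded in the same way. For the third, $\sum_iW(x_i)^8\le Cp+Z'$ with $Z'\ge0$ and $\E Z'^2\lesssim p$. Jensen's inequality then gives $\sum_iW(\bar x_i)^8\le Cp+\E[Z'\mid\by]$. This proves \eqref{eq:err}, for all $\mu\in\mathcal P_0$.

Inserting Lemma~\ref{lem:taylor} and \eqref{eq:err} into \eqref{eq:det}, we obtain
\begin{equation}\label{eq:split}
\mathcal D\le-\Big(\frac\gamma4-C\eta\Big)\|\bv\|^2+\sum_i\Gamma_i(t_i)+T_1+T_2+T_3+\Phi(\bv)-\sum_is_i'(\bar x_i)\tau_i+\Err,
\end{equation}
where $\Gamma_i(t):=-\frac12\chi_i^2+t\,\E s_i'(x_i)+\E\phi_i(x_i,t)$ and
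\[
T_1:=\sum_is_i(x_i),\qquad T_2:=-\frac12\sum_is_i''(x_i)\tau_i^2,\qquad T_3:=\sum_i\{s_i'(x_i)-\E s_i'(x_i)\}t_i .
\]

\medskip\noindent\emph{Step (2): the drift.} Let $J_i:=\int(f_i')^2/f_i=-\E(\log f_i)''(x_i)\le C_2$. Integration by parts gives $|\E s_i'(x_i)|=|\int s_if_i'|\le\chi_i\sqrt{J_i}$. Also
\[
\phi_i(x,t)=\log f_i(x+t)-\log f_i(x)-t(\log f_i)'(x).
\]
So $\E\phi_i(x_i,t)$ is nonpositive by Jensen's inequality, and is at most $-J_it^2/2+C|t|^3$ by Taylor's theorem. Let $c_0:=\gamma C_1/8$, and choose $t_0>0$ with $Ct_0\le c_0/2$. For $|t|\le t_0$,
\[
\Gamma_i(t)-c_0t^2\le-\frac{\chi_i^2}2+\chi_i\sqrt{J_i}\,|t|-\frac{(J_i+c_0)t^2}2\le-c_1\chi_i^2,\qquad c_1:=\frac{c_0}{2(C_2+c_0)} .
\]
For $|t|>t_0$ we have $\chi_i\sqrt{J_i}\,|t|\le c_0t^2$ if $h_0$ is small, because $\chi_i\lesssim\delta\lesssim h_0^{23/24}$. So again $\Gamma_i(t)-c_0t^2\le-c_1\chi_i^2$. Summing and using \eqref{eq:S},
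\[
\sum_i\Gamma_i(t_i)\le-c_1\chi^2(\mu)+\frac\gamma8\|\bv\|^2 .
\]

\medskip\noindent\emph{Step (3): the fluctuations.} Write $T_1=\sum_ja_jZ_j$ with $Z_j:=\sum_i\psi_{ij}(x_i)$. By Lemma~\ref{lem:conc}(i), $\|T_1\|_{L^2}\lesssim\chi(\mu)$ and $\|Z_j\|_{L^2}\lesssim2^{-j}\sqrt p$. The terms with $j>k$ contribute at most $p^{-1}\sum_j|Z_j|$, which is bounded in $L^2$. Hence $\|\sum_{j\le k}a_jZ_j\|_{L^2}\lesssim\chi(\mu)+1$. Choose an $L^2$-orthonormal basis of the span of $Z_1,\dots,Z_k$, and let $Y_1$ be the sum of the squares of its elements. Then $\E Y_1\le k$, and the Cauchy--Schwarz inequality gives
\[
T_1\le C(\chi(\mu)+1)\sqrt{Y_1}+p^{-1}\sum_j|Z_j|\le\eta\chi^2(\mu)+\Err .
\]

For $T_2$, integration by parts gives $|\E s_i''(x_i)|=|\int s_if_i''|\lesssim\chi_i$. Thus
\[
T_2\le C\sum_i\chi_i\tau_i^2+\delta Y_2,\qquad Y_2:=\sum_j\Big|\sum_i\{\psi_{ij}''(x_i)-\E\psi_{ij}''(x_i)\}\tau_i^2\Big| .
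\]
Lemma~\ref{lem:loo}(ii) gives $\E Y_2^2\lesssim p^2\alpha^{13/12}$. By Young's inequality,
\[
\delta Y_2\le p\delta^2\alpha^{1/12}+\frac{Y_2^2}{p\alpha^{1/12}}\le p\delta^{24/11}+p\alpha+\frac{Y_2^2}{p\alpha^{1/12}} .
\]
Since $p\alpha=1+R$, we conclude that $T_2\le\eta\chi^2(\mu)+\Err$.

Next, $T_3\le\delta Y_3\|\bv\|$, where $Y_3:=\sum_j\|S^\top\mathbf n_j\|$ and $\mathbf n_j:=(\psi_{ij}'(x_i)-\E\psi_{ij}'(x_i))_{i\le p}$. By Lemma~\ref{lem:conc}(ii) and Minkowski's inequality, the $l$th coordinate of $S^\top\mathbf n_j$ has $L^8$ norm at most $C2^{-j}(\sum_iS_{il}^2)^{1/2}$. Another use of Minkowski's inequality, with \eqref{eq:S}, gives $\E Y_3^8\lesssim(\sum_i\omega_i)^4\lesssim p^3R$. As $\delta^2Y_3^2\le p\delta^{8/3}+Y_3^8/p^3$, we get $T_3\le\eta\|\bv\|^2+\Err$.

Finally, $\Phi(\bv)\le\eta\|\bv\|^2+\Err$ by Lemma~\ref{lem:chain}.

\medskip\noindent\emph{Step (4): averaging over the posterior.} Fix $\eta$ small. Steps (2) and (3) turn \eqref{eq:split} into
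\[
\mathcal D\le-\frac\gamma{16}\|\bv\|^2-\frac{c_1}2\chi^2(\mu)-\sum_is_i'(\bar x_i)\tau_i+C(p\delta^{24/11}+Y').
\]
Given $\by$, $\mu$ and $\nu$, only $\bm\tau$ and $Y'$ depend on $\bb$. Integrate $\bb$ against its true posterior. The sum disappears because $\E[\bm\tau\mid\by]=\mathbf0$, and $Y'$ is replaced by $\E[Y'\mid\by]$. By Lemma~\ref{lem:mom}(ii) and \eqref{eq:chi},
\[
p\delta^{24/11}\lesssim p\,h(\mu)^{23/11}\le h_0^{1/11}\chi^2(\mu).
\]
So this term is absorbed when $h_0$ is a small enough constant. Lastly, Pinsker's inequality in each coordinate and the Lipschitz bound on $U^\mu$ give
\[
\|\bu-U^\mu(\bar\bx)\|^2\lesssim\dkl(\nu\|\pi_{\mu,\bar\bx+\bt})+\|\bv\|^2 .
\]
This proves the proposition for $h(\mu)\le h_0$, with $Y=C\,\E[Y'\mid\by]$.

\medskip\noindent\emph{Step (5): distant priors.} Let $Y_0\ge0$ be the sum of $G$ and the supremum in \eqref{eq:mlsup}. By Theorem~\ref{thm:ml}, part (a) and \eqref{eq:range}, $\E Y_0^2\lesssim L_p^4+\Tr(A^2)^2\lesssim p(1+R)$. If $h(\mu)>h_0$, then \eqref{eq:crude} gives
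\[
\ELBO(\nu;\mu)-\NMF(\mu^*)\le Y_0-\frac{ph_0^2}4\le\frac{2Y_0^2}{ph_0^2}-\frac{ph_0^2}8 .
\]
Both $\chi^2(\mu)$ and $\|\bu-U^\mu(\bar\bx)\|^2$ are at most $Cp$. So it suffices to add $2Y_0^2/(ph_0^2)$ to $Y$ and to decrease $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower} and Theorem~\ref{thm:post}}\label{sec:pf2}

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $a:=\|A\|$. Part (a) is trivial if $A=0$. Otherwise its hypothesis and \eqref{eq:range} give $a\le c$. So in both parts we may assume that $a$ is at most a small constant, and in particular that $a\le1/2$. The map $\bu\mapsto U^\mu(D^{-1}(\bw-A\bu))$ is $a$-Lipschitz. Let $\bu^\mu$ be its unique fixed point, and put $\bm\Delta:=\bu^{\mu^*}-\widetilde\bu$.

\medskip\noindent\emph{Step (1): reduction to the bias at the true prior.} We show that
\begin{equation}\label{eq:red}
\E h^2(\hat\mu_\MF)\gtrsim\Big(\frac1p\sum_i\E\Delta_i\Big)^2 .
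\end{equation}
Write $\hat\mu=\hat\mu_\MF$, and let $\hat\nu$ maximize $\ELBO(\cdot\,;\hat\mu)$. It exists by compactness and upper semicontinuity. Optimality in each factor $\hat\nu_i$ shows that $\hat\nu$ has mean $\bu^{\hat\mu}$. Optimality in $\mu$ shows that $\hat\mu$ minimizes $\sum_i\dkl(\hat\nu_i\|\mu)$, so $\hat\mu=p^{-1}\sum_i\hat\nu_i$. In particular, $\hat\mu$ has mean $p^{-1}\sum_iu_i^{\hat\mu}$.

Let $\mu\in\mathcal P_0$. Moving its mass to the nearer of $\pm1$ costs at most $\int(1-b^2)\,d\mu$ in the Wasserstein distance $d_{W_1}$. Between two laws on $\{\pm1\}$, this distance is the difference of the means. So $d_{W_1}(\mu,\mu^*)$ is controlled by the differences of the first two moments, and Lemma~\ref{lem:mom}(ii) gives $d_{W_1}(\mu,\mu^*)\lesssim h(\mu)$. With $E(b):=e^{d_ixb-d_ib^2/2}$,
\[
|U_i^\mu(x)-U_i(x)|=\frac{|\int(U_i^\mu(x)-b)E(b)\,d(\mu^*-\mu)(b)|}{\int E\,d\mu^*}\lesssim(1+|x|)h(\mu).
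\]
Indeed, the denominator is at least $ce^{d_i|x|}$, and the integrand is $C(1+|x|)e^{d_i|x|}$-Lipschitz on $[-1,1]$. Comparing fixed points gives $\|\bu^{\hat\mu}-\bu^{\mu^*}\|\lesssim(\sqrt p+\|\bw\|)h(\hat\mu)$. Since $\mu^*$ has mean $1/2$,
\[
\Big|\frac1p\sum_iu_i^{\mu^*}-\frac12\Big|\lesssim\Big(1+\frac{\|\bw\|}{\sqrt p}\Big)h(\hat\mu).
\]
Now $\E\widetilde u_i=1/2$ and $\E\|\bw\|^2\lesssim p$, so \eqref{eq:red} follows from the Cauchy--Schwarz inequality.

\medskip\noindent\emph{Step (2): the sign of the bias.} We show that
\begin{equation}\label{eq:bias}
\E\|\bu^{\mu^*}-\bar\bu\|\lesssim a\sqrt R,\qquad\E[\bar u_i-\widetilde u_i]\ge c\rho_i .
\end{equation}
The fixed point equation reads $\bu^{\mu^*}=U(\bar\bx-D^{-1}A\bm\Delta)$. So $\|\bu^{\mu^*}-\bar\bu\|\le a\|\bm\Delta\|$, which implies $\|\bu^{\mu^*}-\bar\bu\|\le2a\|\bar\bu-\widetilde\bu\|$. The first bound now follows from Lemma~\ref{lem:loo}(i).

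For the second, use $U_i(x_i)=\bar u_i+U_i'(\bar x_i)\tau_i+\frac12U_i''(x_i)\tau_i^2+O(|\tau_i|^3)$. Both parts of Lemma~\ref{lem:loo} give
\[
\E[\bar u_i-\widetilde u_i]=-\tfrac12\E[U_i''(x_i)]\,\E\tau_i^2+O(\rho_i^{7/6}).
\]
Here $U_i(x)=\tanh(b_0+d_ix)$ with $b_0=\frac12\log3$. The variable $b_0+d_ix_i$ has density proportional to $\cosh(q)e^{-(q-b_0)^2/(2d_i)}$. So $-\E U_i''(x_i)$ is a positive multiple of
\[
\int\frac{\tanh q}{\cosh q}\,e^{-(q-b_0)^2/(2d_i)}\,dq .
\]
This integral is positive, as one sees by pairing $q$ with $-q$. By continuity in $d_i\in[C_1,C_2]$, $-\E U_i''(x_i)\ge c$.

Next take $\bm\theta=\bb+N(\mathbf0,C_2^{-1}I)$ as in the proof of Theorem~\ref{thm:ml}, so that $\bb\to\bm\theta\to\bz$ is a Markov chain. Then
\[
d_i^2\,\E\tau_i^2=\E\Var((A\bb)_i\mid\bz)\ge\E\Var((A\bb)_i\mid\bm\theta)=\rho_i\,\E\Var(\beta_1\mid\theta_1)\ge c\rho_i .
\]
Since $\rho_i\le a^2$ is small, \eqref{eq:bias} follows.

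\medskip\noindent\emph{Step (3): conclusion.} By \eqref{eq:bias}, $\sum_i\E\Delta_i\ge c\,\Tr(A^2)-Ca\sqrt{pR}$. With \eqref{eq:red}, this proves (a).

In a star design, both the posterior and the fixed point equation split over the blocks, and $\Delta_i=0$ outside the blocks. Consider one block, with hub $0$ and leaves $1,\dots,\ell$. Applying \eqref{eq:bias} to this block alone gives $\E\Delta_0\ge ca^2-Ca^3$. Fix $a$ so that the right side is positive. For a leaf $j$ we have $\rho_j=a^2/\ell$ and $u_j^{\mu^*}=U_j(\bar x_j+a\Delta_0/\sqrt\ell)$, where $|\Delta_0|\le2$. By Lemma~\ref{lem:loo}(i),
\[
\E\Delta_j=\frac a{\sqrt\ell}\,\E[\Delta_0U_j'(x_j)]+O(1/\ell).
\]
The sum $\sum_{j=1}^\ell U_j'(x_j)$ has mean at least $c\ell$, and its variance is $O(\ell)$ by Lemma~\ref{lem:conc}(i). Hence $\sum_{j=0}^\ell\E\Delta_j\ge c\sqrt\ell-C$. There are at least $p/(4\ell)$ blocks. For $\ell\ge\ell_0$ we obtain $p^{-1}\sum_i\E\Delta_i\gtrsim\ell^{-1/2}$, and \eqref{eq:red} proves (b). \qed

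\subsection{Proof of Theorem~\ref{thm:post}}

\textbf{(a)} Take $\mu=\mu^*$ in Proposition~\ref{prop:key}, and recall from Lemma~\ref{lem:loo}(i) that $\E\|\bar\bu-\widetilde\bu\|^2\lesssim R$.

\medskip\noindent\textbf{(b)} The left side equals $p^{-1}\E\|\hat\bb-\widetilde\bu\|^2$. Proposition~\ref{prop:key} gives
\[
\chi^2(\hat\mu)+\|\hat\bb-U^{\hat\mu}(\bar\bx)\|^2\lesssim Y+\varepsilon_p .
\]
Also $U_i^\mu(\bar x_i)-\bar u_i=g_i'(\bar x_i)/d_i$, and $p\delta^{24/11}\lesssim\chi^2(\mu)$ for all $\mu$. So it is enough to prove that, for all $\mu\in\mathcal P_0$,
\begin{equation}\label{eq:score}
\sum_ig_i'(\bar x_i)^2\le CL_p\,\chi^2(\mu)+\Err .
\end{equation}
From $g_i'=s_i'-g_i's_i$ and $|g_i'|\le2C_2$ we get first $|g_i'|\lesssim\delta W$, and then $|g_i'-s_i'|\lesssim\delta^2W^2$. Moreover $|s_i'(\bar x_i)-s_i'(x_i)|\lesssim\delta W_i|\tau_i|$. Therefore $g_i'(\bar x_i)^2\lesssim s_i'(x_i)^2+\tau_i^4+\delta^4W_i^4$. By \eqref{eq:err},
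\[
\sum_ig_i'(\bar x_i)^2\le C\sum_i\int(g_i')^2f_i+\Err .
\]
We now use Theorem 1 of \citet{CW26}. Let $f$ and $\widetilde f$ be unit variance Gaussian mixtures with mixing laws on $[-M,M]$, at a small Hellinger distance $\epsilon$. That theorem states that
\[
\int\big((\log\widetilde f)'-(\log f)'\big)^2f\le C_M\,\epsilon^2\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)} .
\]
The right side is at most $C_M(L_p\epsilon^2+1/p)$, as one sees by treating $\epsilon\ge1/p$ and $\epsilon<1/p$ separately. When $\epsilon$ is not small, the left side obeys a bound of this form because it is at most $4M^2$. After rescaling by $\sqrt{d_i}$, we get $\int(g_i')^2f_i\lesssim L_p\chi_i^2+1/p$. This proves \eqref{eq:score}. \qed

\appendix
\section{Proof of results from Section~\ref{sec:pf1}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Define the rescaled Hermite polynomials $H_j$ by $e^{dxb-db^2/2}=\sum_{j\ge0}b^jH_j(x)$. They satisfy $H_j'=dH_{j-1}$ and $\int H_j(x)\varphi_d(x-b)\,dx=(db)^j/j!$. Cauchy's estimate on the circle $|b|=\sqrt j$ gives, for $j\ge1$,
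\[
|H_j(x)|\le j^{-j/2}e^{d\sqrt j|x|+dj/2}\le C^j(j!)^{-1/2}W(x)^{1/2}.
\]
The first three derivatives of $H_j$ obey the same bound with a larger $C$. The function $\log(f_{\mu_0,d}/\varphi_d)$ is bounded at $0$, and its first three derivatives are bounded. So $\varphi_d/f_{\mu_0,d}$ and its first three derivatives are $O(W^{1/2})$. Part (i) therefore holds with
\[
\psi_j:=\sqrt{j!}\,B^{-j}H_j\,\varphi_d/f_{\mu_0,d}
\]
and $B$ large enough.

For (ii), take $d=C_1$ and write $h=h(\mu,\mu_0)$. By the Cauchy--Schwarz inequality,
\[
\Big|\int b^j\,d(\mu-\mu_0)\Big|=\frac{j!}{d^j}\Big|\int H_j(f_{\mu,d}-f_{\mu_0,d})\Big|\le\frac{2j!\,h}{d^j}\Big(\int H_j^2(f_{\mu,d}+f_{\mu_0,d})\Big)^{1/2}\le C^j\sqrt{j!}\,h .
\]
Thus $|a_j|\le C^jh$. Trivially $|a_j|\le2B^j/\sqrt{j!}$, and this is at most $1/p$ for $j>CL_p$ by Stirling's formula. A weighted geometric mean of the two bounds gives $|a_j|\le C^j(j!)^{-1/48}h^{23/24}\lesssim h^{23/24}$. Finally, (i) gives $2h^2\le\int(f_{\mu,d}/f_{\mu_0,d}-1)^2f_{\mu_0,d}\lesssim\delta(\mu,\mu_0)^2$.
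\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(i) The Gaussian part of this inequality is known; see \citet{GZ22}. Given $\bb$, the vector $\bx$ is Gaussian with correlation matrix $P:=I+\widetilde A\preceq\gamma^{-1}I$. By the Schur product theorem, every entrywise power of $P$ satisfies $P^{\circ l}\preceq\gamma^{-1}I$. Expand each $F_i$ in orthonormal Hermite polynomials, and let $\mathbf c_l\in\R^p$ collect the coefficients of degree $l$. Then
\[
\Var\Big(\sum_iF_i(x_i)\,\Big|\,\bb\Big)=\sum_{l\ge1}\mathbf c_l^\top P^{\circ l}\mathbf c_l\le\gamma^{-1}\sum_i\Var(F_i(x_i)\mid\beta_i).
\]
The conditional means $\E[F_i(x_i)\mid\beta_i]$ are independent, so the law of total variance gives the claim.

(ii) The noise in $\bx$ has covariance $D^{-1}QD^{-1}$, which lies between $\upsilon^2I$ and $CI$ for $\upsilon^2:=C_1/C_2^2$. So $\bx$ is a $C$-Lipschitz image of independent variables, each with law $\mu^*\star N(0,\upsilon^2)$ or $N(0,1)$. The former satisfies a logarithmic Sobolev inequality with a constant depending only on $\upsilon$ \citep[Corollary 1]{CCN21}. By tensorization, $\bx$ satisfies one with constant $C$. The stated moment bound is the consequence of this inequality proved by \citet{AS94}.
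\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loo}]
(i) We have $d_i\tau_i=-(A(\bb-\widetilde\bu))_i$. By Jensen's inequality, its $L^q$ norm is at most twice that of $(A(\bb-\E\bb))_i$. Hoeffding's inequality bounds the latter by $C_q\sqrt{\rho_i}$. The law of $\beta_i$ given $(\by,\bb_{-i})$ is the $i$th factor of $\pi_{\mu^*,\bx}$, a fact also used by \citet{MS22}. Hence $\widetilde u_i=\E[U_i(x_i)\mid\by]$. Expanding $U_i$ about $\bar x_i$ gives $|\widetilde u_i-\bar u_i|\lesssim\E[\tau_i^2\mid\by]$, and the last claim follows.

(ii) We leave out one coordinate. Let $\mathcal G_i:=\sigma(\bb_{-i},\bm\xi_{-i})$. Since $\mathrm{Cov}(Q\bm\xi,\bm\xi)=I$, \eqref{eq:x} shows that $x_i$ is independent of $\mathcal G_i$. Moreover $z_i=x_i-\zeta_i$, where $\zeta_i:=(A\bm\xi)_i/d_i$ is a centered Gaussian variable with variance $O(\rho_i)$. Both $\zeta_i$ and $\bz_{-i}$ are $\mathcal G_i$-measurable.

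Let $V$ be $\mathcal G_i$-measurable. Put $V^\circ:=V-\E[V\mid\bz_{-i}]$, and let $\Theta(\bz_{-i},z_i)$ be the sign of $\E[V^\circ\mid\bz]$. Integrating out $x_i$ shows that $\E[V^\circ\Theta(\bz_{-i},x_i)]=0$. Also $\int|f_i(x+t)-f_i(x)|\,dx\lesssim|t|$. Conditioning on $\mathcal G_i$, we get
\[
\|\E[V^\circ\mid\bz]\|_{L^1}=\E\big[V^\circ\{\Theta(\bz_{-i},x_i-\zeta_i)-\Theta(\bz_{-i},x_i)\}\big]\lesssim\E|V^\circ\zeta_i|\lesssim\sqrt{\rho_i}\,\|V\|_{L^4}.
\]
Interpolation between $L^1$ and $L^4$ gives $\|\E[V^\circ\mid\bz]\|_{L^2}\lesssim\rho_i^{1/6}\|V\|_{L^4}$.

Apply this to $V:=\sum_{l\ne i}A_{jl}(\beta_l-\E\beta_l)$, and set $\tau_j^{(i)}:=-V^\circ/d_j$. This variable is $\mathcal G_i$-measurable, and $d_j(\tau_j-\tau_j^{(i)})=\E[V^\circ\mid\bz]-A_{ij}(\beta_i-\widetilde u_i)$. So for all $i$ and $j$,
\[
\|\tau_j^{(i)}\|_{L^q}\le C_q\sqrt{\rho_j},\qquad\|\tau_j-\tau_j^{(i)}\|_{L^2}\lesssim\rho_i^{1/6}\rho_j^{1/2}+|A_{ij}| .
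\]
The first claim follows on taking $j=i$, because $A_{ii}=0$ and $\E[F_i(x_i)(\tau_i^{(i)})^2]=0$.

For $j\ne i$, independence likewise gives $\E[F_i(x_i)(\tau_i^{(i)})^2F_j(z_j)(\tau_j^{(i)})^2]=0$. The variable $z_j$ has density $f_{\mu^*,d}$ for some $d\in[C_1,C_2]$, so $\|W(z_j)\|_{L^{16}}\le C$ and $\|F_j(x_j)-F_j(z_j)\|_{L^2}\lesssim\sqrt{\rho_j}$. Replace one factor at a time, bounding the difference in $L^2$ and the product of the other five factors in $L^2$. This gives
\[
\big|\E[F_i(x_i)\tau_i^2F_j(x_j)\tau_j^2]\big|\lesssim\rho_i^{7/6}\rho_j+\rho_i\rho_j^{3/2}+\rho_i\rho_j^{1/2}|A_{ij}| .
\]
For $0<q\le2$ we have $\sum_i\rho_i^q\le p\alpha^{q/2}$. Also $\sum_j\rho_j^{1/2}|A_{ij}|\le(\rho_i\sum_j\rho_j)^{1/2}$. The diagonal terms contribute $O(R)$. So the second moment is at most a constant times
\[
p\alpha+p^2\alpha^{13/12}+p^2\alpha^{5/4}+p^{3/2}\alpha .
\]
Since $1/p\le\alpha\le C$, this is $O(p^2\alpha^{13/12})$.
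\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:taylor}]
Put $\kappa:=\delta W_i^2$ and drop the index $i$. We first show that
\begin{equation}\label{eq:tay}
\mathcal E:=g(\bar x+t)-s(\bar x)+\tfrac12s(\bar x)^2-s'(\bar x)t\le\eta t^2+C_\eta\kappa^3 .
\end{equation}
Since $g\le s$ and $|g'|\le2C_2$, there is a constant $C'_\eta$ such that
\begin{equation}\label{eq:tay0}
\mathcal E\le C(1+\kappa)|t|+C\kappa^2\le\tfrac\eta2t^2+C'_\eta(1+\kappa^3).
\end{equation}
This proves \eqref{eq:tay} when $|t|\ge M:=(2C'_\eta/\eta)^{1/2}$. Suppose that $|t|\le M$. As $W(\bar x+t)\le W(\bar x)^2W(t)^2$, the functions $s,s',s''$ are bounded by $C_M\kappa$ on $[\bar x-M,\bar x+M]$. The inequality $\log(1+s)\le s-s^2/2+s^3/3$ then gives
\[
\mathcal E\le C_M(\kappa t^2+\kappa^2|t|+\kappa^3)\le2C_M(\kappa t^2+\kappa^3).
\]
This proves \eqref{eq:tay} if $\kappa\le\eta/(2C_M)$. For larger $\kappa$, it follows from \eqref{eq:tay0}.

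We now move the base point from $\bar x$ to $x$. By convexity, $W\le W_i$ between these points. Taylor's theorem gives
\begin{gather*}
s(\bar x)=s(x)-s'(\bar x)\tau-\tfrac12s''(x)\tau^2+O(\kappa|\tau|^3),\\
s(\bar x)^2=s(x)^2+O(\kappa^2|\tau|),\qquad s'(\bar x)=s'(x)+O(\kappa|\tau|).
\end{gather*}
Also $\partial_x\phi(x,t)=K'(x+t)-K'(x)-K''(x)t$ is $O(\min\{|t|,t^2\})$. Hence $\phi(\bar x,t)=\phi(x,t)+O(|\tau||t|^{3/2})$. By Young's inequality,
\[
\kappa|\tau|^3+\kappa^2|\tau|+\kappa|\tau t|+|\tau||t|^{3/2}\le\eta t^2+C_\eta(\tau^4+\kappa^{8/3}+\kappa^4).
\]
Since $\delta\le C$, each of $\kappa^{8/3}$, $\kappa^3$ and $\kappa^4$ is $O(\delta^{8/3}W_i^8)$. Rescaling $\eta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We use a chaining argument of the kind in \citet{RV08}, applied separately to groups of coordinates with comparable $\omega_i$. Let $R_0:=1+\sum_i\omega_i^4\lesssim1+R$. For an integer $M\ge R_0$, put $Z_M:=\sup_{\|\bv\|^2\le M}\Phi(\bv)\ge0$. For $j\ge1$, let $I_j:=\{i:2^{-j-1}<\omega_i\le2^{-j}\}$, so that $|I_j|\le16^{j+1}M$. Let $\Phi_j$ be the part of $\Phi$ that comes from $i\in I_j$. Define the seminorm
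\[
|\bt|_j:=\max_{I\subset I_j,\ |I|\le M}\Big(\sum_{i\in I}t_i^2\Big)^{1/2}.
\]

We have $|\partial_t\partial_x\phi_i(x,t)|=|K_i''(x+t)-K_i''(x)|\lesssim\min\{1,|t|\}$. Let $\bt=S\bv$ and $\bt'=S\bv'$ with $\|\bv\|^2,\|\bv'\|^2\le M$. As a function of $\bx$, the difference $\Phi_j(\bv)-\Phi_j(\bv')$ has squared Lipschitz constant at most
\[
C\sum_{i\in I_j}\min\{1,t_i^2+t_i'^2\}(t_i-t_i')^2\lesssim|\bt-\bt'|_j^2 .
\]
The last step holds because the weights lie in $[0,1]$ and sum to $O(M)$. By Lemma~\ref{lem:conc}(ii), $\Phi_j$ has sub-Gaussian increments with respect to $|S(\bv-\bv')|_j$.

Let $\mathcal N_j(r)$ be the covering number of $\{\|\bv\|^2\le M\}$ at radius $r$ in this seminorm. Let $\mathbf G$ be a standard Gaussian vector. Since $(S\mathbf G)_i$ has variance $\omega_i$,
\[
\E|S\mathbf G|_j^2\le2^{-j}\big\{8jM+|I_j|\,\E(G_1^2-8j)_+\big\}\le2^{-j}\{8jM+4e^{-4j}|I_j|\}\lesssim j2^{-j}M .
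\]
The dual Sudakov inequality \citep[Section 3.3]{LT91} states that $\log\mathcal N_j(r)\lesssim M(\E|S\mathbf G|_j)^2/r^2$. So $\log\mathcal N_j(r)\lesssim j2^{-j}M^2/r^2$. A volume comparison in $\R^{I_j}$ also gives $\log\mathcal N_j(r)\le|I_j|\log(1+C\sqrt M/r)$. The diameter is $O(\sqrt M)$. In Dudley's entropy integral, use the volume bound for $r\le8^{-j}\sqrt M$ and the dual Sudakov bound for larger $r$. This yields
\[
\E\sup_{\|\bv\|^2\le M}\Phi_j(\bv)\lesssim j^{1/2}2^{-j}M+j^{3/2}2^{-j/2}M .
\]

Choose $j_0=j_0(\eta)$ so that the groups with $j\ge j_0$ contribute at most $\eta M/8$ in total. Coordinates with $\omega_i=0$ contribute nothing. At most $16^{j_0}R_0$ coordinates remain. For each of them $|\phi_i(x_i,t)-\E\phi_i(x_i,t)|\lesssim|t|$, because $K_i'$ is bounded. So together they contribute at most $C4^{j_0}\sqrt{R_0M}$. Thus $\E Z_M\le\eta M/4$ for all $M\ge M_0:=\lceil C_\eta R_0\rceil$.

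Finally, $Z_M$ is a $C\sqrt M$-Lipschitz function of $\bx$, since $|\partial_x\phi_i(x,t)|\lesssim|t|$. Lemma~\ref{lem:conc}(ii) gives $\E(Z_M-\eta M/2)_+\lesssim\sqrt M e^{-c\eta^2M}$ for $M\ge M_0$. Splitting $\R^p$ into dyadic shells,
\[
\sup_\bv\{\Phi(\bv)-\eta\|\bv\|^2\}\le Z_{M_0}+\sum_{l\ge1}\big(Z_{2^lM_0}-\eta2^{l-1}M_0\big)_+ .
\]
The right side has expectation at most $C_\eta R_0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aida and Stroock(1994)]{AS94} Aida, S. and Stroock, D. (1994). Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities. \emph{Math. Res. Lett.} \textbf{1}.

\bibitem[Augeri(2020)]{Aug20} Augeri, F. (2020). Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H os--R\'enyi graphs. \emph{Ann. Probab.} \textbf{48}.

\bibitem[Carbonetto and Stephens(2012)]{CS12} Carbonetto, P. and Stephens, M. (2012). Scalable variational inference for Bayesian variable selection in regression, and its accuracy in genetic association studies. \emph{Bayesian Anal.} \textbf{7}.

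\bibitem[Chen, Chewi and Niles-Weed(2021)]{CCN21} Chen, H.-B., Chewi, S. and Niles-Weed, J. (2021). Dimension-free log-Sobolev inequalities for mixture distributions. \emph{J. Funct. Anal.} \textbf{281}.

\bibitem[Chen and Wu(2026)]{CW26} Chen, J. and Wu, Y. (2026). Sharp regret--Hellinger bounds and optimal rates for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

\bibitem[Fan et al.(2023)]{FGSW23} Fan, Z., Guan, L., Shen, Y. and Wu, Y. (2023). Gradient flows for empirical Bayes in high-dimensional linear models. arXiv:2312.12708.

\bibitem[Fan et al.(2026)]{FSWW26} Fan, Z., Shen, Y., Wang, H. and Wu, Y. (2026). Empirical Bayes linear regression in high dimensions: Method of moments and sub-linear sample complexity. arXiv:2608.16771.

\bibitem[Ghosal and van der Vaart(2001)]{GV01} Ghosal, S. and van der Vaart, A. W. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. \emph{Ann. Statist.} \textbf{29}.

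\bibitem[Guo and Zhang(2022)]{GZ22} Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. \emph{Stochastic Process. Appl.} \textbf{150}.

\bibitem[Han and Zhang(2026)]{HZ26} Han, Q. and Zhang, C.-H. (2026). Empirical Bayes for correlated Gaussian sequence model. arXiv:2607.03596.

\bibitem[Hundrieser and Manole(2026)]{HM26} Hundrieser, S. and Manole, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

\bibitem[Jiang and Zhang(2009)]{JZ09} Jiang, W. and Zhang, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} \textbf{37}.

\bibitem[Kim et al.(2024)]{KWCS24} Kim, Y., Wang, W., Carbonetto, P. and Stephens, M. (2024). A flexible empirical Bayes approach to multiple linear regression and connections with penalized regression. \emph{J. Mach. Learn. Res.} \textbf{25}.

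\bibitem[Lacker, Mukherjee and Yeung(2022)]{LMY22} Lacker, D., Mukherjee, S. and Yeung, L. C. (2022). Mean field approximations via log-concavity. arXiv:2206.01260.

\bibitem[Ledoux and Talagrand(1991)]{LT91} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem[Lee and Deb(2026)]{LD26} Lee, S. and Deb, N. (2026). Parametric mean-field empirical Bayes in high-dimensional linear regression. arXiv:2601.16842.

\bibitem[Lee, Deb and Mukherjee(2025)]{LDM25} Lee, S., Deb, N. and Mukherjee, S. (2025). CLT in high-dimensional Bayesian linear regression with low SNR. arXiv:2507.23285.

\bibitem[Mukherjee and Sen(2022)]{MS22} Mukherjee, S. and Sen, S. (2022). Variational inference in high-dimensional linear regression. \emph{J. Mach. Learn. Res.} \textbf{23}.

\bibitem[Mukherjee, Sen and Sen(2023)]{MSS23} Mukherjee, S., Sen, B. and Sen, S. (2023). A mean field approach to empirical Bayes estimation in high-dimensional linear regression. arXiv:2309.16843, revised version.

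\bibitem[Polyanskiy and Wu(2021)]{PW21} Polyanskiy, Y. and Wu, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

\bibitem[Qiu(2023)]{Qiu23} Qiu, J. (2023). Sub-optimality of the naive mean field approximation for proportional high-dimensional linear regression. arXiv:2310.09931.

\bibitem[Rudelson and Vershynin(2008)]{RV08} Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} \textbf{61}.

\bibitem[Rudelson and Vershynin(2013)]{RV13} Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.} \textbf{18}.

\bibitem[Wong and Shen(1995)]{WS95} Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} \textbf{23}.

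\bibitem[Wu and Yang(2020)]{WY20} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48}.

\end{thebibliography}
\end{document}
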